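\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\len}{\operatorname{length}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aaa}{\mathsf a}

\title[A short proof of the Birkhoff spectrum formula]
{A short proof of the Birkhoff spectrum formula\\
for H\'enon-like maps at the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D25, 37E30, 37G25}

\begin{document}

\begin{abstract}
For a strongly dissipative H\'enon-like map at the first bifurcation,
Takahasi expressed the unstable Hausdorff dimension of a level set of Birkhoff
averages through entropies and unstable Lyapunov exponents, provided this
dimension is not too small. We give a short proof that works for every level.
The effect of the tangency is removed by deleting a bounded number of the
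longest excursions from each orbit segment.
\end{abstract}

\maketitle

\section{Introduction}

The time averages of an observable split an invariant set of a chaotic system
into level sets, and multifractal analysis asks how large these sets are. For
conformal uniformly hyperbolic systems the answer is a variational principle:
the dimension of a level set is the largest ratio of entropy to Lyapunov
exponent among the invariant measures with the right mean. This paper is about
the same principle for a horseshoe that contains a tangency.

Consider the H\'enon-like diffeomorphisms
$$f_a(x,y)=(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1,$$
under the standing assumptions of \cite{Tak15}: $\Phi$ is bounded, continuous,
and $C^2$ in $(a,x,y)$, and $\|D\log|\det Df_a|\|$ is uniformly bounded for $a$
near $2$ and small $b$. As $a$ decreases, the horseshoe of $f_a$ stays uniformly
hyperbolic until $a$ reaches the \emph{first bifurcation parameter} $a^*(b)$
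\cite{BS06,CLR08,Tak13}. The map $f=f_{a^*(b)}$ has two fixed saddles, $P$ near
$(1/2,0)$ and $Q$ near $(-1,0)$. Their stable and unstable manifolds meet
transversely except along one orbit of quadratic tangency.

Write $\Omega$ for the non wandering set of $f$. Put $W^u=W^u(Q)$ if $f$
preserves orientation and $W^u=W^u(P)$ if it does not. For a continuous
function $\varphi\colon\Omega\to\mathbb R$ put
$S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$ and
$$\Omega^u_\varphi(\beta)=\Big\{z\in\Omega\cap W^u\colon
\lim_{n\to\infty}\frac1nS_n\varphi(z)=\beta\Big\},\qquad
B^u_\varphi(\beta)=\dim_H^u\Omega^u_\varphi(\beta),$$
where $\dim^u_H$ is the Hausdorff dimension for the arc length metric on $W^u$.
The relevant levels $\beta$ form the interval
$$I_\varphi=\Big[\inf_{\Omega}\liminf_{n\to\infty}\frac1nS_n\varphi,\
\sup_{\Omega}\limsup_{n\to\infty}\frac1nS_n\varphi\Big]
=\Big\{\int\varphi\,d\mu\colon\mu\in\mathcal M(f)\Big\},$$
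where $\mathcal M(f)$ is the set of invariant Borel probability measures.

Each $z\in\Omega$ carries a unique line $E^u_z\subset T_z\mathbb R^2$ that is
contracted exponentially under backward iteration
\cite[Proposition 4.1]{ST13}. For $\mu\in\mathcal M(f)$ let $h(\mu)$ be the
entropy and $\lambda^u(\mu)=\int\log\|D_zf|E^u_z\|\,d\mu(z)$ the unstable
Lyapunov exponent, which is positive \cite{CLR08}. Set
$$d_\varepsilon(\beta)=\sup\left\{\frac{h(\mu)}{\lambda^u(\mu)}\colon
\mu\in\mathcal M(f),\ \left|\int\varphi\,d\mu-\beta\right|<\varepsilon\right\}.$$
This is at most $1$ by Ruelle's inequality.

\begin{theorema}
Let $b>0$ be sufficiently small. For every continuous
$\varphi\colon\Omega\to\mathbb R$ and every $\beta\in I_\varphi$,
$$B^u_\varphi(\beta)=\lim_{\varepsilon\to0}d_\varepsilon(\beta).$$
\end{theorema}

The main theorem of Takahasi \cite{Tak15} is this formula for those $\beta$
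with $B^u_\varphi(\beta)>2/\log(1/b)$. Formulas of this kind are known for
uniformly hyperbolic systems \cite{BarSau01,Ols03}, for interval maps with
parabolic points \cite{Chu10,JJOP10}, and for interval maps with critical
points \cite{Chu10,CT14}, most recently in \cite{Ari26}.

The obstacle in dimension two is that the expansion along an orbit segment
depends on its past, and this dependence is not uniformly continuous. In
\cite{Tak15}, which builds on \cite{Tak18}, the past is removed by sliding
along long stable leaves. These are constructed only at points that approach a
set of critical points slowly. The remaining points need a separate dimension
estimate, and that estimate is the source of the restriction on $\beta$.

We use neither stable leaves nor a set of bad points. Orbits are cut into
excursions from a central rectangle, and the proof rests on two observations.
\begin{itemize}
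\item Along two orbit segments with the same itinerary of length $n$, Birkhoff
sums and logarithms of unstable derivatives differ by at most
$\eta n+O_\eta(m)$ for any $\eta>0$, where $m$ is the length of the longest
excursion (Lemma \ref{dist}). This follows from area contraction and Lipschitz
bounds.
\item The harmonic series diverges, so for each $\theta>0$ there is a bounded
$k$ for which the $k$-th longest excursion has length at most $\theta n/k$.
Deleting the $k-1$ longer ones leaves $k$ pieces whose errors $m$ add up to at
most $\theta n$, and loses only polynomially much information
(Sect.~\ref{upper}).
\end{itemize}

The other ideas are borrowed. The first return structure is due to Senti and
Takahasi \cite{ST13,ST16}, and the area argument in Lemma \ref{dist} is a
variant of \cite[Lemma 2.2]{ST13}. Bernoulli measures are used for the upper
estimate as in \cite{JJOP10}. The selection of typical returning orbits goes
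back to Katok \cite{Kat80}, and the lower estimate is the usual concatenation
argument, as in \cite{Chu10,GR09,Tak15}.

Sect.~2 lists the geometric facts that we quote and proves three lemmas.
Sect.~3 deduces the theorem from them.

\section{Preliminaries}

From now on $b$ is fixed, and $C\geq1$ stands for constants that depend only on
$f$. Besides textbook ergodic theory, we quote the facts (F1)--(F5) below. They
describe the shape and expansion of unstable curves. They come from
\cite{ST13,ST16}, and \cite[Sect.~2]{Tak18} treats the H\'enon-like setting.
Numbering refers to the arXiv versions. We use no result proved in
\cite{Tak15}, and none of the bounded distortion or horseshoe approximation
lemmas of \cite{Tak18}.

\subsection{The non wandering set and unstable leaves}

A \emph{rectangle} is a closed disk bounded by two arcs of $W^u$, its
\emph{unstable sides}, and two arcs of $W^s(P)\cup W^s(Q)$, its
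\emph{stable sides}. See \cite[Sect.~3.2]{ST16} and \cite[Sect.~2.2]{Tak18}
for the following.

\begin{itemize}
\item[(F1)] There is a rectangle $R$ with $\Omega=\bigcap_{n\in\mathbb Z}f^nR$.
Its unstable sides stay in $R$ under backward iteration, and its left stable
side is an arc of $W^s(Q)$ containing $Q$.
\end{itemize}

Since $b$ is small, $|\det Df|\leq1/4$ on $R$. Let $\tilde\alpha_0$ be the
component of $W^s(P)\cap R$ through $P$, and $\tilde\alpha_j$ the left
component of $R\cap f^{-1}\tilde\alpha_{j-1}$ for $j\geq1$. These curves
converge to the left stable side of $R$. Let $\Theta$ be the part of $R$
between $\tilde\alpha_1$ and $\tilde\alpha_0$. Its stable sides are nearly
vertical $C^2$ curves close to the lines $x=\pm1/2$.

By a \emph{leaf} we mean a component of $\Theta\cap W^u$ in the intrinsic
topology of $W^u$, or a $C^1$ limit of such components. For the next two facts
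see \cite[Sect.~2.5]{Tak18} and \cite[Proposition 3.2 (P2)]{ST16}.

\begin{itemize}
\item[(F2)] Each component of $\Theta\cap W^u$ is a $C^2$ curve joining the
stable sides of $\Theta$, with slope and curvature at most $\sqrt b$. Each
$z\in\Omega\cap\Theta$ lies on a leaf that is tangent to $E^u_z$ at $z$.
\item[(F3)] There is $\rho\in(0,1)$ such that
$\|D_zf^{-n}|T_z\gamma\|\leq C\rho^n$ for all leaves $\gamma$, all
$z\in\gamma$ and all $n\geq0$.
\end{itemize}
In particular, every leaf has length between $1/2$ and $2$.

\subsection{Inducing}

The first return map to $\Theta$ is described in \cite[Sect.~3.2]{ST16} and
\cite[Sect.~2.10]{Tak18}.

\begin{itemize}
\item[(F4)] For each $r\geq2$, the set of points of $\Theta$ with first return
time $r$ has two components. Their closures are rectangles $\omega_{(-,r)}$ and
$\omega_{(+,r)}$, with $P\in\omega_{(+,2)}$. For $2\leq i\leq r$, the set
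$f^i\omega_{(\pm,r)}$ lies between $\tilde\alpha_{r-i}$ and
$\tilde\alpha_{r-i+1}$. The forward orbit of a point of
$\Omega\setminus W^s(Q)$ visits $\Theta$, and at every visit it lies in one of
these rectangles.
\end{itemize}

Call $\aaa=(\pm,r)$ a \emph{letter} of length $|\aaa|=r$. A \emph{word} $w$ is
a finite string of letters. Its length $|w|$ is the sum of the lengths of its
letters, and $m(w)$ denotes the largest of these lengths. For the empty word
both numbers are $0$. By induction, there are at most $2^n$ words of length
$n$. Put $\omega_\emptyset=\Theta$ and
$\omega_{\aaa w}=\omega_\aaa\cap f^{-|\aaa|}\omega_w$.

\begin{itemize}
\item[(F5)] Each $\omega_w$ is a rectangle with unstable sides in those of
$\Theta$ and stable sides in $W^s(P)$, and $f^i\omega_w\subset R$ for
$0\leq i\leq|w|$. The map $f^{|w|}$ sends $\omega_w$ onto the part of $\Theta$
between two leaves, and sends its stable sides into those of $\Theta$. For each
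leaf $\gamma$, the set $\gamma_w=\gamma\cap\omega_w$ is an arc that $f^{|w|}$
maps onto a leaf. If neither of two words begins with the other, their
rectangles meet at most along stable sides.
\end{itemize}

To treat $\varphi$ and the derivative together, let $\hat f$ be the map induced
by $f$ on pairs $\hat z=(z,E)$ consisting of a point and a tangent line. It is
$C^1$. Fix $L\geq2$ that bounds both $\|Df\|$ on $R$ and the Lipschitz constant
of $\hat f$ on the compact set $\hat R=R\times\mathbb P^1$. Extend $\varphi$
continuously to $R$, regard it as a function on $\hat R$, and put
$\psi(z,E)=\log\|D_zf|E\|$. Birkhoff sums of functions on $\hat R$ are taken
along $\hat f$. Define
$$\hat\omega_w=\{(z,T_z\gamma)\colon\gamma\text{ a leaf},\ z\in\gamma_w\},
\qquad J(w)=\sup_{\hat\omega_w}\exp S_{|w|}\psi.$$
By (F2), $(z,E^u_z)\in\hat\omega_w$ for all $z\in\Omega\cap\omega_w$. By (F5),
$\hat\omega_{uv}\subset\hat\omega_u$ and
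$\hat f^{|u|}\hat\omega_{uv}\subset\hat\omega_v$, so that
$J(uv)\leq J(u)J(v)$. Moreover, (F3) and (F5) give
\begin{gather}
C^{-1}\rho^{-|w|}\leq\exp S_{|w|}\psi\leq L^{|w|}
\quad\text{on }\hat\omega_w,\label{exp}\\
\frac1{2J(w)}\leq\len(\gamma_w)\leq C\rho^{|w|}
\quad\text{for every leaf }\gamma.\label{length}
\end{gather}

\subsection{Distortion}

\begin{lemma}\label{dist}
{\rm(a)} For each $\delta>0$ there is an integer $N$ such that, for all
nonempty words $w$ and all $\hat z_1,\hat z_2\in\hat\omega_w$,
$$\dist(\hat f^i\hat z_1,\hat f^i\hat z_2)<\delta
\quad\text{whenever }Nm(w)\leq i\leq|w|-Nm(w).$$
{\rm(b)} For each continuous $\chi\colon\hat R\to\mathbb R$ and each $\eta>0$
there is $A>0$ such that, for all words $w$ and all
$\hat z_1,\hat z_2\in\hat\omega_w$,
$$|S_{|w|}\chi(\hat z_1)-S_{|w|}\chi(\hat z_2)|\leq\eta|w|+Am(w).$$
\end{lemma}

\begin{proof}
Part (b) follows from (a) and the uniform continuity of $\chi$, since (a)
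leaves out at most $2Nm(w)$ terms of the sum.

To prove (a), write the stable sides of $\Theta$ as graphs $x=x^\pm(y)$, and
replace $x$ by the $C^2$ coordinate $\xi=(x-x^-(y))/(x^+(y)-x^-(y))$. By (F2),
each leaf becomes a graph $y=g(\xi)$ over $[0,1]$, with $g$ and $g'$ uniformly
Lipschitz.

Put $m=m(w)$. Split $w=uv$ into two nonempty words, and put
$k=\min\{|u|,|v|\}$. For $j=1,2$ we have
$\hat f^{|u|}\hat z_j=(z_j',T_{z_j'}\gamma^j)$, where $\gamma^j$ is a leaf in
$f^{|u|}\omega_u$ and $z_j'\in\gamma^j_v$. Let $\gamma^j$ be the graph of
$g_j$.

\emph{The common past makes the leaves close.} The region between $\gamma^1$
and $\gamma^2$ lies in $f^{|u|}\omega_u$, so
$\int_0^1|g_1-g_2|\,d\xi\leq C4^{-k}$. A function $G$ on $[0,1]$ that is
bounded by $C$ and $C$-Lipschitz satisfies $\|G\|_\infty^2\leq C'\int|G|$. In
the same way, if $G'$ is bounded by $C$ and $C$-Lipschitz, then
$\|G'\|^2_\infty\leq C'\|G\|_\infty$. Hence
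\begin{equation}\label{close}
\|g_1-g_2\|_\infty\leq C2^{-k},\qquad\|g_1'-g_2'\|_\infty\leq C2^{-k/2}.
\end{equation}

\emph{The common future makes the points close.} Define $c\in(0,1/2]$ by
$L^c=\sqrt2$. Let $v'$ be the longest initial subword of $v$ with
$|v'|\leq ck$. Then $|v'|>ck-m$. Choose $q_1\in\gamma^1_{v'}$ such that
$f^{|v'|}q_1$ lies on the line $x=0$. Join $q_1$ to a point $q_2\in\gamma^2$ by
a curve in $\Theta$ on which $\xi$ is constant. By \eqref{close} this curve has
length at most $C2^{-k}$.

Suppose that $q_2\notin\omega_{v'}$. Then an initial piece of the curve runs
inside $\omega_{v'}$ from $q_1$ to a stable side of $\omega_{v'}$. Its image
under $f^{|v'|}$ joins the line $x=0$ to a stable side of $\Theta$, and so has
length at least $1/3$. But this length is also at most
$CL^{ck}2^{-k}=C2^{-k/2}$. So $q_2\in\gamma^2_{v'}$ once $k$ exceeds a
constant.

For such $k$, both $z_j'$ and $q_j$ lie in $\gamma^j_{v'}$, and \eqref{length}
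gives $|z_1'-z_2'|\leq C\rho^{ck-m}+C2^{-k}$. Together with \eqref{close} and
the Lipschitz bound on $g_j'$, this yields
\begin{equation}\label{cut}
\dist(\hat f^{|u|}\hat z_1,\hat f^{|u|}\hat z_2)\leq C\rho^{-m}\tau^k,
\qquad\tau=\max\{\rho^c,2^{-1/2}\}<1.
\end{equation}
After enlarging $C$, this holds for the remaining $k$ too.

Now let $N\geq2$ and $Nm\leq i\leq|w|-Nm$. Take for $u$ the longest initial
subword of $w$ with $|u|\leq i$. Then $i-|u|<m$ and $k\geq(N-1)m$. By
\eqref{cut}, the distance at time $i$ is at most $C(L\rho^{-1}\tau^{N-1})^m$.
If $N$ is large, this is less than $\delta$ for all $m\geq1$.
\end{proof}

\subsection{Horseshoes}

Call a nonempty word $w$ \emph{$(\beta,\varepsilon)$-good} if
$$\big|S_{|w|}\varphi-|w|\beta\big|<\varepsilon|w|
\quad\text{everywhere on }\hat\omega_w.$$
For $s\geq0$ let $Z_n(s,\beta,\varepsilon)$ be the sum of $J(w)^{-s}$ over the
$(\beta,\varepsilon)$-good words of length $n$. The next two lemmas compare
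these sums with invariant measures.

\begin{lemma}\label{horse}
If $\beta\in I_\varphi$ and $s=d_\varepsilon(\beta)$, then
$Z_n(s,\beta,\varepsilon)\leq2$ for all $n\geq1$.
\end{lemma}

\begin{proof}
List the rectangles of the good words of length $n$ from left to right. Only
neighbors can meet, so taking every other one splits these words into two
families, each with pairwise disjoint rectangles. It suffices to show that
$Z=\sum_{w\in W}J(w)^{-s}\leq1$ for a nonempty such family $W$.

The set $\Lambda=\bigcap_{j\in\mathbb Z}f^{-jn}\bigcup_{w\in W}\omega_w$ is
compact, and lies in $\Omega$ by (F1). The itinerary map from $(\Lambda,f^n)$
to the full shift $W^{\mathbb Z}$ is continuous. It is onto by compactness,
because every finite concatenation has a nonempty rectangle. So the Bernoulli
measure with weights $p_w=J(w)^{-s}/Z$ lifts to an $f^n$-invariant measure
$\nu$ on $\Lambda$. The measure $\mu=\frac1n\sum_{i=0}^{n-1}f^i_*\nu$ belongs
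to $\mathcal M(f)$ and satisfies
$$nh(\mu)\geq-\sum_{w\in W}p_w\log p_w,\qquad
n\lambda^u(\mu)\leq\sum_{w\in W}p_w\log J(w).$$
The words are good, so $|\int\varphi\,d\mu-\beta|<\varepsilon$. By the
definition of $s$, we get $0\geq n(h(\mu)-s\lambda^u(\mu))\geq\log Z$.
\end{proof}

\subsection{Approximation of measures by words}

\begin{lemma}\label{approx}
For all $\mu\in\mathcal M(f)$, $s\geq0$ and $\varepsilon>0$ there is $n\geq1$
such that
$$Z_n\Big(s,\int\varphi\,d\mu,\varepsilon\Big)\geq
e^{n(h(\mu)-s\lambda^u(\mu)-\varepsilon)}.$$
\end{lemma}

\begin{proof}
Fix $s$. Let $\mathcal C$ be the set of $(\beta,p)\in\mathbb R^2$ such that for
every $\varepsilon>0$ some $n\geq1$ satisfies
$Z_n(s,\beta,\varepsilon)\geq e^{n(p-\varepsilon)}$. This set is closed. It is
also convex. Indeed, suppose that $n$ works for $(\beta,p)$ and $n'$ works for
$(\beta',p')$, with the same $\varepsilon$. Concatenating $n'$ good words of
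the first kind and $n$ of the second shows that $2nn'$ works for the midpoint,
since $J$ is submultiplicative.

We must show that
$(\int\varphi\,d\mu,\,h(\mu)-s\lambda^u(\mu))\in\mathcal C$. This point is the
average of the corresponding points for the ergodic components of $\mu$. So we
may assume that $\mu$ is ergodic. Let $\eta>0$ satisfy
$(1+s)\eta<\varepsilon$.

Suppose that $\mu=\delta_Q$. By (F4) and the convergence of $\tilde\alpha_j$ to
an arc of $W^s(Q)$, the orbit segments of length $n$ that start in
$\omega_{(+,n)}$ spend all but a bounded number of steps in any given
neighborhood of $Q$. In a norm adapted to its eigenbasis, $D_Qf$ has norm
$e^{\lambda^u(\mu)}$. So for large $n$ the one-letter word $w=(+,n)$ is
$(\varphi(Q),\varepsilon)$-good and $J(w)\leq e^{n(\lambda^u(\mu)+\eta)}$. This
is enough, as $h(\mu)=0$.

If $\mu=\delta_P$, let $w$ consist of many copies of $(+,2)$. Then
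$P\in\omega_w$ and $m(w)=2$, so Lemma \ref{dist}(b) gives the same two
conclusions with $P$ in place of $Q$.

In all other cases $\mu(W^s(P)\cup W^s(Q))=0$, and $\mu(\Theta)>0$ by (F4).
Almost every $z\in\Theta$ then has a unique two-sided itinerary of letters. It
is determined by the name of $z$ for the partition $\mathcal Q$ into
$\bigcup_r\omega_{(-,r)}$, $\bigcup_r\omega_{(+,r)}$ and the rest. The visits
of $z$ to $\Theta$ have a positive limiting frequency in both time directions.
Hence the letters met during the times $[-n,n]$ have length $o(n)$. By Lemma
\ref{dist}(a), two such points with the same name coincide, so $\mathcal Q$ is
a generator for $\mu$.

If $z,f^nz\in\Theta$, let $w=w_n(z)$ be the word read by $z$ during the first
$n$ steps. Up to a null set, $\omega_w$ lies in the atom of
$\bigvee_{i=0}^{n-1}f^{-i}\mathcal Q$ containing $z$, and $m(w)=o(n)$. Apply
the Shannon--McMillan--Breiman theorem, the ergodic theorem and Lemma
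\ref{dist}(b). They give $G\subset\Theta$ with $\mu(G)>0$ and $n_0$ such that,
for all $n\geq n_0$ and $z\in G\cap f^{-n}\Theta$, the word $w=w_n(z)$ is
$(\int\varphi\,d\mu,\varepsilon)$-good and
$$\mu(\omega_w)\leq e^{-n(h(\mu)-\eta)},\qquad
J(w)\leq e^{n(\lambda^u(\mu)+\eta)}.$$
By ergodicity, $\mu(G\cap f^{-n}\Theta)\geq\kappa:=\mu(G)\mu(\Theta)/2$ for
infinitely many $n$. For such $n\geq n_0$ there are at least
$\kappa e^{n(h(\mu)-\eta)}$ of these words, and so
$$Z_n\Big(s,\int\varphi\,d\mu,\varepsilon\Big)\geq
\kappa e^{n(h(\mu)-s\lambda^u(\mu)-(1+s)\eta)}.$$
Taking $n$ large finishes the proof.
\end{proof}

\section{Proof of the theorem}

\subsection{Outline}

Fix $\beta\in I_\varphi$. Write $d_\varepsilon=d_\varepsilon(\beta)$ and
$d=\lim_{\varepsilon\to0}d_\varepsilon$. In Sect.~\ref{lower} we concatenate
the words given by Lemma \ref{approx} to obtain $B^u_\varphi(\beta)\geq d$. In
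Sect.~\ref{upper} we cover the level set by arcs $\gamma_w$, delete the longest
letters of $w$, and apply Lemma \ref{horse} to obtain
$B^u_\varphi(\beta)\leq d$.

\subsection{Lower estimate of $B^u_\varphi(\beta)$}\label{lower}

We may assume that $d>0$. Let $0<s<d$. For each $k\geq1$ there is
$\mu\in\mathcal M(f)$ with $|\int\varphi\,d\mu-\beta|<1/k$ and
$h(\mu)-s\lambda^u(\mu)>0$. Lemma \ref{approx}, with a small enough
$\varepsilon$, gives $n_k$ such that $Z_{n_k}(s,\beta,1/k)\geq1$. List the
pairs $(n_k,1/k)$ in order, repeating the $k$-th one $kn_{k+1}$ times. We
obtain a sequence $(l_j,\varepsilon_j)$ with
\begin{equation}\label{slow}
Z_{l_j}(s,\beta,\varepsilon_j)\geq1,\qquad\varepsilon_j\to0,\qquad
l_j=o(l_1+\dots+l_{j-1}).
\end{equation}

Choose words $w_1,w_2,\dots$ independently at random, where $w_j$ is a
$(\beta,\varepsilon_j)$-good word of length $l_j$, with probability
proportional to $J(w_j)^{-s}$. By \eqref{slow}, this probability is at most
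$J(w_j)^{-s}$. Let $\gamma$ be an unstable side of $\Theta$. The nested arcs
$\gamma_{w_1\cdots w_j}$ shrink to a point $z$. Its full orbit stays in $R$, so
$z\in\Omega\cap W^u$ by (F1). By \eqref{slow} and goodness,
$z\in\Omega^u_\varphi(\beta)$. Let $\nu$ be the distribution of $z$.

Let $\eta>0$, and let $U\subset\gamma$ be an arc of small length $t$. Stop each
sequence at the first $j$ for which $\Pi_j:=J(w_1)\cdots J(w_j)\geq1/t$. By
\eqref{exp}, $j\to\infty$ uniformly as $t\to0$, and
$$C^{-1}\rho^{-(l_1+\dots+l_{j-1})}\leq\Pi_{j-1}<1/t.$$
Hence $l_j=o(\log(1/t))$ by \eqref{slow}. So
$\Pi_j\leq L^{l_j}/t\leq t^{-1-\eta}$ for all small $t$.

Each stopped sequence has probability at most $\Pi_j^{-s}\leq t^s$. Its arc
$\gamma_{w_1\cdots w_j}$ has length at least $t^{1+\eta}/2$ by \eqref{length}.
The arcs of different stopped sequences have disjoint interiors by (F5), so at
most $2t^{-\eta}+2$ of them meet $U$. Therefore $\nu(U)\leq4t^{s-\eta}$. The
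mass distribution principle gives $B^u_\varphi(\beta)\geq s-\eta$. Letting
$\eta\to0$ and $s\to d$, we conclude that $B^u_\varphi(\beta)\geq d$.

\subsection{Upper estimate of $B^u_\varphi(\beta)$}\label{upper}

The set $W^u\cap W^s(Q)$ is countable, because each of its points is a
transverse intersection or a quadratic tangency. By (F4), every other point of
$\Omega^u_\varphi(\beta)$ has an iterate in one of the countably many
components of $\Theta\cap W^u$. The level set is invariant, and $f$ preserves
$\dim^u_H$. So it suffices to fix such a component $\gamma$ and numbers
$\varepsilon>0$ and $s'>s:=d_\varepsilon$, and to show that
$$X=\big(\gamma\cap\Omega^u_\varphi(\beta)\big)\setminus W^s(Q)$$
has dimension at most $s'$.

Choose $\eta\in(0,1)$ with $3\eta<\varepsilon$ and
$(2s+1)\eta<(s'-s)\log(1/\rho)$. Let $A$ satisfy Lemma \ref{dist}(b) with this
$\eta$, for both $\chi=\varphi$ and $\chi=\psi$. Put $\theta=\eta^2/A$, and fix
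an integer $K$ with
$$\theta\Big(1+\frac12+\dots+\frac1K\Big)>1.$$
Let $\mathcal B_n$ be the set of words $w$ of length $n$ for which $\gamma_w$
contains a point $z$ with
\begin{equation}\label{partial}
\max_{0\leq i\leq n}|S_i\varphi(z)-i\beta|\leq\frac{\eta^2n}{2K}.
\end{equation}
Each $z\in X$ satisfies \eqref{partial} for all large $n$. By (F4), it
therefore lies in $\bigcup_{w\in\mathcal B_n}\gamma_w$ for infinitely many $n$.

\medskip
\noindent\emph{Deleting the longest letters.}
Let $w\in\mathcal B_n$. Let $r_1\geq r_2\geq\cdots$ be the lengths of its
letters, followed by zeros. Their sum is $n$, so by the choice of $K$ there is
$k\leq K$ with $r_k\leq\theta n/k$. Take the least such $k$, and single out
$k-1$ longest letters $\aaa_1,\dots,\aaa_{k-1}$ of $w$:
$$w=v_1\aaa_1v_2\cdots\aaa_{k-1}v_k,\qquad\sum_{j=1}^km(v_j)\leq\theta n.$$
Some of the words $v_j$ may be empty. Put $v=v(w)=v_1v_2\cdots v_k$, and let
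$t_j$ be the length of the part of $w$ that precedes $v_j$. Apply Lemma
\ref{dist}(b) to each $v_j$ and add up. For $\chi\in\{\varphi,\psi\}$, all
$\hat z\in\hat\omega_w$ and all $\hat q\in\hat\omega_v$, we get
\begin{equation}\label{compare}
\Big|S_{|v|}\chi(\hat q)-\sum_{j=1}^kS_{|v_j|}\chi(\hat f^{t_j}\hat z)\Big|
\leq\eta|v|+\eta^2n.
\end{equation}

First take $\chi=\psi$. By \eqref{exp}, each deleted letter contributes a
factor of at least $C^{-1}$ to the derivative. So
$\exp S_n\psi\geq C^{-K}e^{-2\eta n}J(v)$ on $\hat\omega_w$, and
\begin{equation}\label{short}
\len(\gamma_w)\leq2C^Ke^{2\eta n}J(v)^{-1}.
\end{equation}

Next take $\chi=\varphi$ and $\hat z=(z,T_z\gamma)$, with $z$ as in
\eqref{partial}. The $j$-th term of the sum in \eqref{compare} differs from
$|v_j|\beta$ by at most $\eta^2n/K$. Thus
$$\big|S_{|v|}\varphi-|v|\beta\big|\leq\eta|v|+2\eta^2n
\quad\text{on }\hat\omega_v.$$
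Since $3\eta<\varepsilon$, either $|v|<\eta n$ or $v$ is
$(\beta,\varepsilon)$-good.

\medskip
\noindent\emph{Counting.}
There are at most $2^{\eta n+1}$ words $v$ with $|v|<\eta n$, and each has
$J(v)^{-s}\leq C$ by \eqref{exp}. By Lemma \ref{horse}, the sum of $J(v)^{-s}$
over the good words of length at most $n$ is at most $2n$. The word $w$ is
recovered from $v(w)$ by inserting fewer than $K$ letters, with at most $2n^2$
choices for each letter and its position. So each $v$ comes from at most
$(2n^2)^K$ words $w\in\mathcal B_n$. Now \eqref{short} and \eqref{length} give
$$\sum_{w\in\mathcal B_n}\len(\gamma_w)^{s'}\leq
C'\rho^{(s'-s)n}\,(2n^2)^Ke^{2s\eta n}\,(n+2^{\eta n}),$$
with $C'$ independent of $n$. By the choice of $\eta$, the right-hand side
decays exponentially in $n$.

For every $n_0$, the arcs $\gamma_w$ with $w\in\bigcup_{n\geq n_0}\mathcal B_n$
cover $X$. Hence $X$ has zero $s'$-dimensional Hausdorff measure. Letting
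$s'\to d_\varepsilon$ and then $\varepsilon\to0$, we obtain
$B^u_\varphi(\beta)\leq d$. Together with Sect.~\ref{lower}, this proves the
theorem. \qed

\begin{thebibliography}{99}

\bibitem{Ari26} Y. Arima, \emph{Uniform hyperbolic approximation and
conditional variational principle of the Birkhoff spectrum for smooth interval
maps}, preprint (2026), arXiv:2611.40229.

\bibitem{BarSau01} L. Barreira and B. Saussol, \emph{Variational principles and
mixed multifractal spectra}, Trans. Amer. Math. Soc. \textbf{353} (2001),
3919--3944.

\bibitem{BS06} E. Bedford and J. Smillie, \emph{Real polynomial diffeomorphisms
with maximal entropy: II. Small Jacobian}, Ergodic Theory Dynam. Systems
\textbf{26} (2006), 1259--1283.

\bibitem{CLR08} Y. Cao, S. Luzzatto and I. Rios, \emph{The boundary of
hyperbolicity for H\'enon-like families}, Ergodic Theory Dynam. Systems
\textbf{28} (2008), 1049--1080.

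\bibitem{Chu10} Y. M. Chung, \emph{Birkhoff spectra for one-dimensional maps
with some hyperbolicity}, Stoch. Dyn. \textbf{10} (2010), 53--75.

\bibitem{CT14} Y. M. Chung and H. Takahasi, \emph{Multifractal formalism for
Benedicks--Carleson quadratic maps}, Ergodic Theory Dynam. Systems \textbf{34}
(2014), 1116--1141.

\bibitem{GR09} K. Gelfert and M. Rams, \emph{The Lyapunov spectrum of some
parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

\bibitem{JJOP10} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott,
\emph{Multifractal analysis of non-uniformly hyperbolic systems}, Israel J.
Math. \textbf{177} (2010), 125--144.

\bibitem{Kat80} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits
for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51}
(1980), 137--173.

\bibitem{Ols03} L. Olsen, \emph{Multifractal analysis of divergence points of
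deformed measure theoretical Birkhoff averages}, J. Math. Pures Appl.
\textbf{82} (2003), 1591--1649.

\bibitem{ST13} S. Senti and H. Takahasi, \emph{Equilibrium measures for the
H\'enon map at the first bifurcation}, Nonlinearity \textbf{26} (2013),
1719--1741; arXiv:1110.0601.

\bibitem{ST16} S. Senti and H. Takahasi, \emph{Equilibrium measures for the
H\'enon map at the first bifurcation: uniqueness and geometric/statistical
properties}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 215--255;
arXiv:1209.2224.

\bibitem{Tak13} H. Takahasi, \emph{Prevalence of non-uniform hyperbolicity at
the first bifurcation of H\'enon-like families}, arXiv:1308.4199.

\bibitem{Tak15} H. Takahasi, \emph{Birkhoff spectrum for H\'enon-like maps at
the first bifurcation}, arXiv:1502.00090.

\bibitem{Tak18} H. Takahasi, \emph{Lyapunov spectrum for H\'enon-like maps at
the first bifurcation}, Ergodic Theory Dynam. Systems \textbf{38} (2018),
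1168--1200; arXiv:1405.1813.

\end{thebibliography}

\end{document}
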